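# Short proofs for optimal multi-item auctions with i.i.d. values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Liu and Wang recently determined the optimal dominant-strategy auction for i.i.d. two-point values. They also proved that the problem is #P-hard for general supports, even with one buyer or with two items. We give shorter, self-contained proofs of all three of their main theorems at full strength. The largest simplification is for two items.

## 1. Introduction

### Model

There are $n$ additive buyers and $m$ items. All $nm$ values are drawn independently from a distribution $F$ with finite positive support.

Once her opponents' reports are fixed, a buyer faces a *menu*: type $v$ receives $x(v)\in[0,1]^m$, pays $s(v)$, and has utility $u(v)=v\cdot x(v)-s(v)$. A *mechanism* allocates each item with total probability at most 1 at every profile (*supply*). It must be dominant-strategy incentive compatible and ex-post individually rational, meaning that every menu satisfies

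$$u(v')\ge u(v)+(v'-v)\cdot x(v)\quad\text{(IC)},\qquad u(v)\ge0\quad\text{(IR)}.$$

The maximum expected revenue $\mathrm{OPT}(F;n,m)$ is the value of a finite linear program.

In computational statements, $F$ is rational, $n$ and $m$ are unary, and reductions are deterministic polynomial-time Turing reductions. For hardness of *constructing* an optimal mechanism, the oracle fixes an arbitrary optimal mechanism for each instance. It returns the outcome at a requested profile, rounded down to multiples of a requested $e>0$.

### The theorems

**Theorem A.** For two-point $F$ and all $n,m$, the deterministic auction of Section 2 is optimal among all randomized mechanisms. Its payments are nonnegative and its revenue is given by (1). Its outcomes and revenue are computable in polynomial time.

**Theorem B.** For $n=1$, computing OPT and constructing an optimal mechanism are #P-hard, even when $F$ has exactly $2m+2$ support points, all in $(0,1]$.

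**Theorem C.** For $m=2$ and $F$ supported in $(0,1]$, the following are #P-hard:

- (i) comparing OPT with a given rational, computing it exactly, and approximating it within a given additive error;
- (ii) constructing an optimal mechanism.

### Previous work and what is new

These theorems are due to Liu, Liu and Wang [LLW], whose proofs are the only ones I know. Earlier, the two-point problem was solved for two items by Yao [Y] and for one buyer by Chen, Matikas, Paparas and Yannakakis [CMPY]. Daskalakis, Deckelbaum and Tzamos [DDT] proved single-buyer hardness for non-identical items.

The contribution here is simpler proofs.

- **Theorem A.** One differentiation, the Margulis–Russo formula, replaces the flow, its conservation check and the monotonicity lemma.
- **Theorem B.** One direct inequality replaces the auxiliary prior, its flow, the loss identity and the stability theorem.
- **Theorem C.** There are three changes.
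  1. A lexicographic argument at the vertices of a polytope replaces the explicit flow, its numerical estimates and the stability analysis.
  2. One extra support point makes it hard to decide which item is scarcer. A crude estimate for the high value then suffices. The exact separation lemma, the posted-price frontier with its tuned kinks, and the expansion in the cone width are no longer needed.
  3. Interpolation and a first-order estimate replace the exact sign lemma, the four-number encoding and the $n$-th differences.

I retain from [LLW] the auction in A and the two-price idea in B. In C, I retain the staircase menus, the greedy recursion and its contraction argument, the rare high value, and the recursion (12). Identity (11) extends one of theirs. All of these are proved below. Lexicographic perturbation and interpolation are standard techniques.

Only two external results are used:

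- Vertices of a rational polytope have bit length polynomial in that of its defining system [S, Chapter 10].
- Given positive integers $w_1,\dots,w_r,T$ in binary, computing the number $\mathcal N$ of sets $I$ with $\sum_{i\in I}w_i=T$ is #P-complete [FH].

### Conventions

Write $[z]_+=\max(z,0)$, and write $\langle x\rangle$ for the sum of the coordinates of $x$. Other symbols are local to their sections.

Scaling values and payments preserves optimality and allocations, so we may ignore the requirement that values be at most 1. By IC, the lowest type has the least utility in a menu. In an optimal mechanism this utility is zero, since otherwise all payments in that menu could be raised. Whenever it is zero, IC for the lowest type makes all payments nonnegative.

"Small enough" always means below a computable bound $2^{-\mathrm{poly}}$ in the size of the data already chosen. Such choices are nested only to constant depth, so all numbers have polynomial length. To *approximate* a number means to compute it within any given $e$, in time polynomial in the input length and $\log(1/e)$.

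## 2. Proof of Theorem A

Let $F$ equal $a$ with probability $p$ and $b=a+\Delta>a$ with probability $q=1-p$. At a profile, let $L$ be the set of items that everyone reports low, and let $c=|L|$. Let $e_i$ count the items that only buyer $i$ reports high, and let $e^*=\max_i e_i$. For $c\ge1$ put

$$\Gamma_{c,r}=\frac1p\int_0^q\Big(\frac tq\Big)^r\Big(\frac{1-t}p\Big)^{c-1}dt,\qquad \phi_{c,r}=a-\Delta\Gamma_{c,r},$$

and put $\phi_{0,r}=0$. Since $t/q\le1\le(1-t)/p$, the number $\phi_{c,r}$ increases with $r$ and decreases with $c\ge1$. We prove

$$\mathrm{OPT}=mb(1-p^n)+\mathbb E\big[c\,[\phi_{c,e^*}]_+\big].\tag{1}$$

**Upper bound.** Fix buyer $i$ and her opponents' reports. Let $D$ be the set of items that no opponent reports high. Fix also her values outside $D$, and let $u(T)$ be her utility when her high items in $D$ form the set $T$. Then $L=D\setminus T$ and $e_i=|T|$. We have

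$$\frac d{dt}\sum_{T}t^{|T|}(1-t)^{|D\setminus T|}u(T)=\sum_T\sum_{j\in D\setminus T}t^{|T|}(1-t)^{|D\setminus T|-1}\big(u(T+j)-u(T)\big).$$

Integrate from $0$ to $q$, then apply IR and IC:

$$\mathbb E_Tu(T)=u(\emptyset)+\mathbb E_T\sum_{j\in L}\Gamma_{c,e_i}\big(u(T+j)-u(T)\big)\ \ge\ \Delta\,\mathbb E_T\sum_{j\in L}\Gamma_{c,e_i}x_{ij}.\tag{2}$$

(The equality, applied to the indicator of $|T|>r$, shows that $\phi$ is the virtual value of [LLW].) Revenue is welfare minus utility, so it is at most

$$\mathbb E\Big[b(m-c)+\sum_{j\in L}\sum_i\phi_{c,e_i}x_{ij}\Big]\le\mathbb E\big[b(m-c)+c[\phi_{c,e^*}]_+\big].\tag{3}$$

This is the right side of (1).

**The auction.** Rank the buyers by decreasing $e_i$, breaking ties toward smaller indices. Each item outside $L$ goes to the first buyer who reports it high. Let $\theta_d$ be the least $k\in\{0,\dots,d\}$ such that $k=d$ or $\phi_{d-k,k}>0$. Put

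$$g_i=e_i-\max\big(\{\theta_{c+e_i}\}\cup\{e_\ell+\mathbf 1[\ell<i]:\ell\ne i\}\big).$$

A buyer with $g_i\ge0$ is ranked first, and she receives $L$. If there is no such buyer, $L$ is unsold. Buyer $i$ pays her reported value for her items minus $\Delta[g_i]_+$. This gives IR, and her payment is at least $be_i-\Delta e_i\ge0$.

For IC, regard $g_i$ as a function $g(S)$ of the set she reports high. The number $c+e_i=|D|$ does not depend on $S$. So adding an item of $D$ raises $g$ by exactly 1, and adding any other item raises it by 0 or 1.

A report $S'$ with $g(S')<0$ only buys items at price $b$ each, which gives utility at most 0. A report with $g(S')\ge0$ obtains $D\cup S'$. It gives the true type $S$ utility

$$\Delta\big(g(S')+|(S\setminus S')\cap D|-|S'\setminus S|\big)\le\Delta g(S).$$

Thus IC holds.

**Equality.** In (2) we have $u(\emptyset)=0$ and $u(T+j)-u(T)=\Delta\mathbf 1[g_i\ge0]=\Delta x_{ij}$. Each item outside $L$ yields welfare $b$. By monotonicity of $\phi$, a nonempty $L$ is sold exactly when $\phi_{c,e^*}>0$, and then to a buyer with $e_i=e^*$. Hence every step of the upper bound is tight.

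**Computation.** Each $\Gamma_{c,r}$ is the integral of an explicit polynomial. By the multinomial formula, $\Pr[|L|=c,\ e^*\le r]$ is the coefficient of $z^{m-c}$ in

$$\frac{m!\,p^{nc}}{c!}\,\exp\big((1-p^n-nqp^{n-1})z\big)\Big(\sum_{k=0}^r\frac{(qp^{n-1}z)^k}{k!}\Big)^n.$$

Truncating at degree $m$ computes these probabilities, and hence (1), in polynomial time. ∎

## 3. Proof of Theorem B

Take a subset-sum instance. By appending copies of $T+1$, we may assume $r\ge2$ and $w_r>T$. Put

$$M=2(r+1)\Big(T+\sum_iw_i\Big),\qquad R=T+\sum_{i=1}^rM^i.$$

The *code numbers* are $M^i$ and $M^i+w_i$ for $1\le i\le r$. They are distinct and at most $R-1$.

**Lemma 1.** Suppose a signed sum of at most $r$ code numbers, with repetitions allowed, equals $hR$ for an integer $1\le h\le r+1$. Then $h=1$, and the sum has $r$ terms, all positive. There are exactly $r!\,\mathcal N$ such ordered sums, and none uses the largest code number.

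*Proof.* Let $d_i$ be the signed number of terms from pair $i$, and let $d_0$ be the signed sum of the $w_i$ used. Then
$$(d_0-hT)+\sum_{i=1}^r(d_i-h)M^i=0.$$
All coefficients are smaller than $M$ in absolute value, so all vanish. With at most $r$ terms, this forces $h=1$, one positive term from each pair, and $d_0=T$. These choices correspond to the solutions, and no solution contains $r$. ∎

Let $m=r$, $p=1/(8m)$, $\eta=p^m/(8m^3(R+1))$, and $t\in\{R,R+1\}$. Each value is a constant $a$ plus an *offset*. The offset is $0$ with probability $p$, each code number with probability $\eta$, and $t$ with the remaining probability, which exceeds $1/2$. This gives $2m+2$ support points.

Name a type by its vector $\xi$ of offsets, and put $\pi=\pi_t=\Pr[\langle\xi\rangle<t]$. A union bound and Lemma 1 give

$$p^m\le\pi\le p^m+2m^2\eta<2p^m,\qquad \pi_{R+1}-\pi_R=m!\,\eta^m\mathcal N.\tag{4}$$

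For a parameter $\vartheta\in[p^m,2p^m]$, set $P=t/\vartheta$ and $a=(P-t)/m$. Selling the grand bundle at price $ma$ earns $ma$. Selling it at price $P$ earns $(1-\pi)P=ma+P(\vartheta-\pi)$.

**Lemma 2.** A mechanism with $z=\min_jx_j(0)$ earns at most $z\,ma+(1-z)(1-\pi)P$.

*Proof.* Among the $m$ types $t\mathbf e_j$, where $\mathbf e_j$ is a unit vector, let $\xi^*$ have the largest utility $U$. Put $\Delta=U-tz$. By IC and IR, every type has $u(\xi)\ge z\langle\xi\rangle$. In particular $\Delta\ge0$.

*Types with $\langle\xi\rangle\ge t$.* Let $g=m-\langle x(\xi^*)\rangle$. Reporting $\xi^*$ gives such a type utility at least $U+\langle\xi\rangle-t-tg$. So it pays at most $P-U+tg$.

The type $\xi^*$ itself pays at most $P-U-ag$. Its probability is at least $p^{m-1}/2$, and $a\ge t/(4mp^m)$, so its probability times $a$ is at least $t$. These types therefore contribute at most $(1-\pi)(P-U)$ in total.

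*Types with $\langle\xi\rangle\le t-1$.* Let $y=x_j(\xi)$ be the largest coordinate of $x(\xi)$. IC for $t\mathbf e_j$ gives $U\ge u(\xi)+(t-\langle\xi\rangle)y$, and hence
$$(t-\langle\xi\rangle)(y-z)\le\Delta.$$
So $y\le z+\Delta$, and the payment is at most
$$(ma+\langle\xi\rangle)y-z\langle\xi\rangle\le maz+P\Delta.$$
For $\xi=0$ we have $y\le z+\Delta/t$, and one coordinate equals $z$. So this type pays at most $maz+(m-1)a\Delta/t$.

Adding the contributions gives the claimed bound plus $\Delta$ times

$$-(1-\pi)+\frac{p^m(m-1)a}t+(\pi-p^m)P\ \le\ -\frac{1-p^m}m+(\pi-p^m)(1+P)\ \le\ 0.$$

The first inequality uses $p^m\,ma/t\le1-p^m$. The second uses (4) and $1+P\le2t/p^m$. ∎

Thus the better of the two bundle prices is optimal. For $\vartheta=2p^m$ we get $\mathrm{OPT}=(1-\pi)P$, which reveals $\pi$.

Moreover, every optimal mechanism has $z=1$ if $\vartheta<\pi$, and $z=0$ if $\vartheta>\pi$. A mechanism oracle therefore lets us approximate $\pi$ by bisection. In either case, (4) yields $\mathcal N$. ∎

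## 4. Proof of Theorem C

We build a prior under which every optimal auction nearly follows a greedy recursion. We then encode subset sum in that recursion.

The *data* of the construction are integers $n\ge2$ and $J\ge3$, and positive rationals $\alpha_2\le\dots\le\alpha_{J-1}\le\alpha_*$ and $\rho$, with

$$\chi:=2\alpha_*+\rho\le\frac1{4n\cdot n!}.$$

Three small parameters $\varepsilon,\theta,\pi$ are then chosen, in this order. Put $\alpha_1=\varepsilon\le\alpha_2$, $\kappa=1-\varepsilon$ and $\alpha_J=\alpha_*/(1-\rho)$. Note that $\alpha_{J-1}<\alpha_J<1$.

### 4.1 Canonical menus

For $0\le j\le J$ let $l_j=\sum_{i=1}^j(1-\alpha_i)$ and $P_j=(j,-l_j)$. Let $\lambda_j$ be the affine function whose graph passes through $P_{j-1}$ and $P_j$. Its slope is $\alpha_j-1$, so the polygonal line $P_0\cdots P_J$ is convex and decreasing. Define $c\in(J-1,J)$ by

$$\lambda_{J-1}(c)=-\rho l_J+(1-\rho)\lambda_J(c).\tag{5}$$

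Such a $c$ exists because the left side is larger at $J-1$ and smaller at $J$.

Each value will be a constant $A$ plus one of the $2J+2$ offsets

$$-l_J<\dots<-l_1<0<1<\dots<J-1<c<J.$$

Name a type by its pair $t$ of offsets. Describe an option, meaning an allocation and a price, by its utility as an affine function of $t$. The gradient of this function is the allocation. For $y\in\mathbb R^2$ define

$$B(t)=y\cdot t,\qquad X_j(t)=y_1t_1+y_2\lambda_j(t_1),\qquad X_*=\rho B+(1-\rho)X_J.$$

Assign options as follows. The *mirror* types, obtained by exchanging the items, are treated symmetrically throughout.

| Type | Option |
|---|---|
| $t\ge P_j$ for some $j$ | $B$ |
| $t_1,t_2<0$ | $0$ |
| $(j-1,-l_h)$ with $1\le j\le h\le J$ | $X_{\min(j,J-1)}$ |
| $\tau_*=(c,-l_J)$ | $X_*$ |

Types assigned $B$ are *common*, and all others are *rare*. The resulting allocations $\bar x(t)$ and utilities $\bar u(t)$ are linear in $y$.

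Let $\mathcal P$ be the polytope of triples $Q=(x,u,y)$ satisfying IC, IR, $0\le x(t)\le y\le\mathbf 1$, and $u=0$ at the lowest type. It does not depend on $A$. We claim that $Q_y=(\bar x,\bar u,y)$ lies in $\mathcal P$ exactly when $y$ lies in

$$\mathcal C=\{y\in[0,1]^2:\ y_1\ge\kappa y_2,\ y_2\ge\kappa y_1\}.$$

We call these menus *canonical*.

Necessity holds because $X_1(t)=(y_1-\kappa y_2)t_1$ and its mirror must have nonnegative gradients. Conversely, let $y\in\mathcal C$. All gradients then lie between $0$ and $y$, and convexity gives two facts:

- If $t_1\ge0$, a best option among $B,X_1,\dots,X_J$ is $B$ on or above the polygonal line, and $X_j$ below its $j$-th segment. Its utility is at least $X_1(t)\ge0$.
- If $t_1\le0$, then $X_j(t)\le X_1(t)\le0$ for all $j$.

Since $X_*$ is a mixture of $B$ and $X_J$, these facts and their mirrors give IC and IR for all types except $\tau_*$ and its mirror. At $\tau_*$ we have $X_*\ge B$, and (5) gives $X_*=X_{J-1}\ge\dots\ge X_1\ge0$. No type is assigned $X_J$, so the claim follows.

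Put $\tau_j=(j-1,-l_j)$. Up to mirroring, every rare type $t$ has the following two properties, identically in $y\in\mathbb R^2$.

**(a)** Either $\bar u(t)=0$, or $j=\lfloor t_1\rfloor\ge1$ and $t$ is indifferent between its own option and the option $X_j$ of $\tau_j$.

**(b)** Two types $t',t''$ are indifferent between their own options and that of $t$. For $t\ne\tau_*$, they are the grid neighbours to the right of and above $t$. For $t=\tau_*$, they are $P_J$ and $P_{J-1}$. In both cases $t'-t$ and $t''-t$ form a basis in which $\mathbf 1$ has positive coordinates.

To check these, note that all types $(j,t_2)$ with $t_2\le-l_j$ have utility $B(P_j)$. This is also the value of $X_j$ and $X_{j+1}$ on that column. The remaining ties are $X_*=X_{J-1}$ at $\tau_*$, and $X_*=B$ at $P_{J-1}$ and $P_J$.

### 4.2 A prior that favours canonical menus

Put $N=2J$ and give the offsets the exponents

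$$k(j)=N(J-j),\qquad k(c)=N-1,\qquad k(-l_j)=NJ+(N+2)j.$$

These strictly decrease as the offset increases. With $k(t)=k(t_1)+k(t_2)$ and $k_0=2NJ+N+1$, we have

$$k(P_j)<k_0<k(\tau_1)<\dots<k(\tau_{J-1})<k(\tau_*)<k(\tau_J).$$

Hence common types have $k<k_0$ and rare types have $k>k_0$. Also, the types $\tau_j,t',t''$ in (a) and (b) have smaller exponent than $t$.

Let $\omega(j)=1/(J-j)$ for integers $0\le j<J$, and let $\omega=1$ on the other offsets. Extend $\omega$ multiplicatively to types and to tuples of types. The rare types in each of the columns $0,\dots,J-1,c$ then have total $\omega$-weight 1.

Let $F_\theta$ give offset $\xi$ probability $\omega(\xi)\theta^{k(\xi)}/Z$, where $Z\ge1$ normalizes, and set $A=\theta^{-k_0}$. Take $\theta$ small enough that $A>J$ and that rare types have total probability $\beta\le1/(32n)$.

By linearity and symmetry, the expected payment under $Q_y$ is $\gamma\langle y\rangle$ for a computable constant $\gamma$. Common types pay $A\langle y\rangle$, so $1\le\gamma\le V$, where $V=A+J$ is the largest value.

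**Lemma 3.** For small enough $\theta$, one can compute $\delta\in(0,1]$ in polynomial time with the following property. Every $Q=(x,u,y)\in\mathcal P$ can be written as $(1-\mu)Q_{y'}+\mu Q'$, with $y'\in\mathcal C$, $Q'\in\mathcal P$ and $\mu\in[0,1]$, so that

$$\mathrm{Rev}(Q)\le\gamma\langle y\rangle-\delta\mu.$$

*Proof.* Type $t$ pays $A\langle x(t)\rangle+p(t)$, where $p(t)=t\cdot x(t)-u(t)$. Comparing with $Q_y$ gives

$$Z^2\big(\gamma\langle y\rangle-\mathrm{Rev}(Q)\big)=\sum_t\omega(t)\Big(\theta^{k(t)-k_0}\langle\bar x(t)-x(t)\rangle+\theta^{k(t)}\big(\bar p(t)-p(t)\big)\Big).$$

View the right side as a Laurent polynomial in $\theta$. We show that if $Q$ is not canonical, this polynomial is nonzero and its lowest-order coefficient is positive.

*Case 1: some common type has $x(t)\ne y$.* The negative powers come only from the terms $\langle y-x(t)\rangle$ of common types. These are nonnegative and not all zero.

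*Case 2: all common types receive $y$, and $u(P_0)>0$.* By IC they all have $p(t)=-u(P_0)<0=\bar p(t)$. There are no negative powers. The constant term comes only from the type $(J,J)$ and is positive.

*Case 3: all common types receive $y$, and $u(P_0)=0$.* Then $Q$ agrees with $Q_y$ on common types. Let $t$ be any type of least exponent at which they disagree. By (a), IR or IC gives $u(t)\ge\bar u(t)$. By (b) and IC,

$$(t'-t)\cdot x(t)\le u(t')-u(t)\le\bar u(t')-\bar u(t)=(t'-t)\cdot\bar x(t),$$

and likewise for $t''$. A positive combination gives $\langle x(t)\rangle\le\langle\bar x(t)\rangle$. Equality would force $x(t)=\bar x(t)$ and $u(t)=\bar u(t)$, so the inequality is strict. These types supply the lowest-order coefficient, which is therefore positive.

The polytope $\mathcal P$ has polynomial size and does not depend on $\theta$. So there is a computable $K\ge1$ of polynomial length such that, at every vertex, all nonzero coefficients have absolute value in $[1/K,K]$. For $\theta\le1/(4K^2)$, every noncanonical vertex then satisfies

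$$\gamma\langle y\rangle-\mathrm{Rev}(Q)\ge\delta:=\frac{\theta^{\max_tk(t)}}{2KZ^2}.$$

Finally, write an arbitrary $Q$ as a convex combination of vertices, and let $\mu$ be the weight of the noncanonical ones. A mixture of canonical menus is canonical, which completes the proof. ∎

### 4.3 The greedy table

A *table* assigns a vector in $\mathcal C$ to each buyer $i$ and each profile $v_{-i}$ of her opponents. It is *feasible* if the corresponding canonical menus satisfy supply.

The *context* $S$ of $(i,v_{-i})$ is the multiset of rare types in $v_{-i}$. Put $n_S=n-|S|\ge1$. Sums over $S$ count multiplicity. Expectations are over a uniform $i$ and opponents drawn from $F_\theta$.

In $Q_y$, a rare type $\tau$ receives $C_\tau y$, where $C_\tau$ is a matrix with entries in $[-1,1]$. For $y\in\mathcal C$ we have $|y_1-y_2|\le\varepsilon$, so $0\le C_\tau y\le\chi\mathbf 1$. Define recursively

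$$U(S)=\frac{\mathbf 1-\sum_{\tau\in S}C_\tau Y(S-\tau)}{n_S},\qquad Y(S)=\big(\min(U_1,U_2/\kappa),\ \min(U_2,U_1/\kappa)\big).\tag{6}$$

Here $U(S)$ is a common buyer's equal share of the supply that the rare buyers leave, and $Y(S)$ is the largest point of $\mathcal C$ below it. The table $Y$ satisfies supply by construction when some buyer is common, and because $n\chi\le1$ otherwise. It does not depend on $\theta$.

**Lemma 4.** Let $\hat y(S)$ be the conditional mean of a feasible table given the context $S$, and let $\Delta(S)=\|\hat y(S)-Y(S)\|_1$. Then

$$\mathbb E\langle\hat y\rangle\le\mathbb E\langle Y\rangle-\tfrac12\mathbb E\Delta.$$

*Proof.* Average the supply constraint over the profiles whose rare types form $S$. This gives
$$n_S\,\hat y(S)+\sum_{\tau\in S}C_\tau\hat y(S-\tau)\le\mathbf 1.$$
Since $\hat y(S)\in\mathcal C$ and $\kappa\ge1/2$, comparison with (6) shows that each coordinate of $\hat y(S)-Y(S)$ is at most $2\sum_\tau\Delta(S-\tau)$. Using $|z|=-z+2[z]_+$ in both coordinates,

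$$\Delta(S)\le\langle Y(S)-\hat y(S)\rangle+8\sum_{\tau\in S}\Delta(S-\tau).$$

Replacing a rare opponent by a common one shows that
$$\mathbb E\sum_{\tau\in S}\Delta(S-\tau)\le\frac{n\beta}{1-\beta}\,\mathbb E\Delta\le\frac1{16}\mathbb E\Delta.$$
Taking expectations in the previous inequality finishes the proof. ∎

### 4.4 A rare high value

Put $\sigma=\delta/3$, $g=\gamma-\sigma$ and $H=g/\pi$, with $\pi$ small enough that $H>V$. Let $F$ equal $H$ with probability $\pi$ and follow $F_\theta$ otherwise. Types and profiles without the value $H$ are called *base*.

**Lemma 5.** Given $\eta>0$, the following hold for small enough $\pi$.

1. $\mathrm{OPT}(F;n,2)$ is within $\eta$ of $n(2g+\sigma\mathbb E\langle Y\rangle)$.
2. Every optimal mechanism has an associated feasible table with $\Delta(S)\le\eta$ for all $S$. At base profiles, each common buyer receives her table entry, up to $\eta$ in each coordinate.

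*Proof. Lower bound.* Offer nothing to a buyer if some opponent reports $H$. Otherwise offer the options of $Q_y$ with $y=Y(S)$. For each item $j$, also offer $B$ with item $j$ topped up to probability 1, at extra cost $H(1-y_j)$.

Base types keep their options. A type with a single value $H$ prefers $B$ among the old options, because it does so when $H$ is lowered to $V$, and $B$ has the largest allocation. It is therefore willing to buy the corresponding top-up. The type $(H,H)$ takes any favourite option. Supply holds and payments are nonnegative, so

$$\begin{aligned}\mathrm{OPT}&\ge(1-\pi)^{2n}\,n\,\mathbb E\big[\gamma\langle Y\rangle+g(2-\langle Y\rangle)\big]\\&\ge n(2g+\sigma\mathbb E\langle Y\rangle)-4n^2V\pi.\end{aligned}\tag{7}$$

*Upper bound.* Take an optimal mechanism. For each buyer and base opponents, restrict her menu to base types and put $y_j=\max_tx_j(t)$. This gives a point $Q\in\mathcal P$.

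Suppose the only $H$ in a profile is her value for item $j$. By imitating a base type, she can get utility at least $Hy_j-2V$. So she pays at most $H(1-y_j)+3V$, while the others pay at most $2V$ in total. Profiles with several values $H$ have probability at most $2n^2\pi^2$ and revenue at most $2H$. Hence

$$\mathrm{OPT}\le n\,\mathbb E\big[\mathrm{Rev}(Q)+g(2-\langle y\rangle)\big]+14n^2V\pi.$$

Decompose each $Q$ by Lemma 3 and put $\tilde y=(1-\mu)y'$. Dropping $\mu Q'$ only lowers allocations, so $\tilde y$ is a feasible table. Since $\langle y\rangle\le\langle\tilde y\rangle+2\mu$ and $\delta=3\sigma$,
$$\mathrm{Rev}(Q)-g\langle y\rangle\le\sigma(\langle\tilde y\rangle-\mu).$$
Lemma 4 now gives

$$\mathrm{OPT}\le n(2g+\sigma\mathbb E\langle Y\rangle)-n\sigma\,\mathbb E\big[\mu+\tfrac12\Delta\big]+14n^2V\pi.\tag{8}$$

Inequalities (7) and (8) prove part 1. They also give $\mathbb E[\mu+\Delta/2]\le18nV\pi/\sigma$. Every pair $(i,v_{-i})$ has probability at least $2^{-\mathrm{poly}}$ in this expectation, independently of $\pi$. So for small enough $\pi$, every $\mu$ and every $\Delta(S)$ is at most $\eta$. A common buyer's allocation is within $\mu$ of $\tilde y$ in each coordinate, which proves part 2. ∎

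### 4.5 What the oracles reveal

Identify types with their grid positions, and set $\varepsilon=0$ in (6). Each rare type then has a vector $(a_\tau,b_\tau)=C_\tau\mathbf 1$. Up to mirroring, it is

- $(\alpha_j,0)$ for the option $X_j$ with $j\ge2$;
- $(\rho+\alpha_*,\rho)$ for $\tau_*$;
- zero otherwise.

The solution of (6) becomes $W(S)\mathbf 1$, where

$$n_SW(S)=1-\max\big(L_1(S),L_2(S)\big),\qquad \big(L_1(S),L_2(S)\big)=\sum_{\tau\in S}(a_\tau,b_\tau)W(S-\tau).\tag{9}$$

Put $D(S)=L_1(S)-L_2(S)$. Its sign tells which item is scarcer.

Setting $\varepsilon=0$ changes each coordinate of $U$ and $Y$ by at most $(4n)^n\varepsilon$. Indeed, an error of at most $z$ at one level of (6) causes an error of at most $n(2z+\varepsilon)+2\varepsilon$ at the next.

**Lemma 6.**

1. Given an oracle approximating OPT, one can approximate $\Omega=\sum_v\omega(v)W(S(v))$. Here $v$ ranges over the $(n-1)$-tuples of base types, and $S(v)$ is the context of $v$.
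2. Given a mechanism oracle, a context with $|S|=n-1$ and $e>0$, one can compute in polynomial time a sign that equals the sign of $D(S)$ whenever $|D(S)|\ge e$.

*Proof.* (1) Fix $\varepsilon$. The quantity $Z^{2n-2}\,\mathbb E\langle Y\rangle$ is a polynomial in $\theta$ of polynomial degree. By Lemma 5, we can approximate it at any small enough $\theta$. Lagrange interpolation has coefficients of polynomial length, so we can also approximate its value at $\theta=1$. That value is $\sum_v\omega(v)\langle Y(S(v))\rangle$, which is within $2(2J+2)^{2n}(4n)^n\varepsilon$ of $2\Omega$. Choose $\varepsilon$ small enough at the outset.

(2) Choose $\varepsilon$ with $2((4n)^n+1)\varepsilon\le e$, and apply Lemma 5 with $\eta=\varepsilon/(8\,n!)$. Query, to precision $\eta$, the allocation $x$ of a common buyer whose opponents form $S$. Return the observed sign of $x_2-x_1$.

Suppose $D(S)\ge e$. Then $U_2(S)-U_1(S)\ge2\varepsilon$. By (6), $Y_1(S)=\kappa Y_2(S)$ and $Y_2(S)\ge1-n\chi$.

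Since all opponents are rare, $\hat y(S)$ is an unweighted average of at most $n!$ table entries. The functions $y_1-\kappa y_2$ and $1-y_2$ are nonnegative on $\mathcal C$. Their averages over these entries are at most $\eta$ and $n\chi+\eta$. So every entry satisfies

$$y_1-\kappa y_2\le n!\,\eta,\qquad y_2\ge1-n!(n\chi+\eta)\ge\tfrac12.$$

The observed difference $x_2-x_1$ is therefore at least $\varepsilon/2-(n!+2)\eta>0$. The case $D(S)\le-e$ is symmetric. ∎

It remains to show that $\Omega$ and the sign of $D$ are hard. We use two consequences of (9).

First, write $a(S)=\sum_{\tau\in S}a_\tau$, define $b(S)$ likewise, and put $d(S)=a(S)-b(S)$. We have $0\le1/n_S-W(S)\le n\chi$ for every context. Substituting this once into (9) gives

$$W(S)=\frac1{n_S}-\frac{a(S)+b(S)+|d(S)|}{2n_S(n_S+1)}\pm n^2\chi^2,\qquad D(S)=\frac{d(S)}{n_S+1}\pm n^2\chi^2,\tag{10}$$

where $\pm$ denotes an error of at most that size.

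Second, at the context $S-\tau$, (9) reads
$$(n_S+1)W=1-L_2-[D]_+=1-L_1-[-D]_+.$$
Multiply the first expression by $a_\tau$ and the second by $b_\tau$, subtract, and sum over $\tau\in S$. The double sums $\sum_{\tau\ne\tau'}a_\tau b_{\tau'}W(S-\tau-\tau')$ cancel, leaving

$$(n_S+1)D(S)=d(S)-\sum_{\tau\in S}a_\tau[D(S-\tau)]_++\sum_{\tau\in S}b_\tau[-D(S-\tau)]_+.\tag{11}$$

### 4.6 Hardness of the revenue

Use the code numbers and the target $R$ of Lemma 1. Put $n=r+2$ and $J=2r+2$. For a small $\nu>0$, let $\alpha_2,\dots,\alpha_{J-1}$ be $\nu$ times the sorted code numbers. Put $\rho=\nu$ and $\alpha_*=\nu R'$, where $R'\in\{R-1/n,\,R,\,R+1/n\}$. We compute the second difference of $\Omega$ in $R'$ using (10).

The only part of the main term that is not affine in $R'$ comes from
$$|d(S)|=\nu\,|hR'+\Sigma|.$$
Here $h$ is the number of copies of $\tau_*$ minus the number of copies of its mirror, and $\Sigma$ is a signed sum of code numbers. Since $|h|<n$ and $hR+\Sigma$ is an integer, the second difference vanishes unless $h\ne0$ and $hR+\Sigma=0$.

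In that case $\Sigma$ has at most $r$ terms. By Lemma 1, the opponents consist of one copy of $\tau_*$ or its mirror, and $r$ oppositely oriented types encoding a solution. Then $n_S=1$, and the second difference of $|d(S)|$ is $2\nu/n$.

Each code number used belongs to a single column, whose rare types have weight 1. (Only the unused largest code number occupies two columns.) So these tuples have total weight $2(r+1)!\,\mathcal N$. Therefore

$$\Omega(R-\tfrac1n)-2\Omega(R)+\Omega(R+\tfrac1n)=-\frac{\nu(r+1)!}{n}\,\mathcal N\ \pm\ 4(2J+2)^{2n}n^2\chi^2.$$

Since $\chi\le(2R+3)\nu$, for small enough $\nu$ we recover $\mathcal N$ by Lemma 6(1) and rounding. So approximating OPT is #P-hard. An exact oracle provides approximations, and so does a comparison oracle, by bisection. This proves C(i).

### 4.7 Hardness of the construction

Take a subset-sum instance. Append copies of $T+1$ so that every solution has size at most $r/2-1$. It suffices to compute the number $\mathcal N_h$ of solutions of each size $1\le h\le r/2-1$. Put

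$$\Lambda=2^{r+3}\Big(T+\sum_iw_i\Big),\qquad z_i=\Lambda+w_i,\qquad q_0=h\Lambda+T,$$

and write $z(I)=\sum_{i\in I}z_i$ and $[r]=\{1,\dots,r\}$.

Fix $q\in\{q_0-1,q_0,q_0+1\}$ and a threshold $\vartheta\in[0,1]$. Take $n=J=r+3$. Let $\alpha_2,\dots,\alpha_{J-1}$ be $\nu z_1,\dots,\nu z_r,\nu q$ in sorted order, and put

$$\rho=\nu,\qquad \alpha_*=\nu\big(z([r])-q-\vartheta\big).$$

Then $\alpha_{J-1}\le\nu(h+1)\Lambda\le\alpha_*\le\nu z([r])$. Choose $\nu$ small enough, independently of $q$ and $\vartheta$, that the data are admissible and (10) implies the following *sign rule*: if $|d(S)|\ge\nu$, then $D(S)$ has the sign of $d(S)$.

**A hard quantity.** For $I\subseteq[r]$, let $S_I$ consist of a type with vector $(0,\nu q)$ and types with vectors $(\nu z_i,0)$ for $i\in I$. Put $\phi_q(I)=[D(S_I)]_+\in[0,1]$, which does not depend on $\vartheta$. Removing the type with vector $(0,\nu q)$ leaves $D\ge0$, so (11) gives

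$$(n-|I|)D(S_I)=\nu(z(I)-q)-\nu\sum_{i\in I}z_i\phi_q(I-i).$$

If $z(I)\le q$, this shows that $\phi_q$ vanishes on $I$ and all its subsets. If $z(I)>q$, the sign rule gives $D(S_I)>0$. In both cases,

$$(n-|I|)\phi_q(I)=\nu[z(I)-q]_+-\nu\sum_{i\in I}z_i\phi_q(I-i).\tag{12}$$

Unrolling this recursion gives

$$\phi_q([r])=\sum_{I\subseteq[r]}c_{|I|}\,[z(I)-q]_+\prod_{i\notin I}z_i,\qquad c_j=\frac{\nu(-\nu)^{r-j}(r-j)!}{\prod_{i=j}^r(n-i)}.$$

The second difference at $q_0$ keeps exactly the sets with $z(I)=q_0$, which are the solutions of size $h$. Thus

$$\frac{\phi_{q_0-1}([r])-2\phi_{q_0}([r])+\phi_{q_0+1}([r])}{c_h\Lambda^{r-h}}=\sum_{z(I)=q_0}\ \prod_{i\notin I}\Big(1+\frac{w_i}\Lambda\Big)\in\big[\mathcal N_h,\ \mathcal N_h+\tfrac14\big],$$

because each product lies in $[1,1+2^{-r-2}]$. It therefore suffices to approximate $\phi_q([r])$.

**Reading it from the mechanism.** Let $S^*$ be $S_{[r]}$ together with the mirror of $\tau_*$, whose vector is $(\nu,\nu+\alpha_*)$. Then $|S^*|=n-1$ and $d(S^*)=\nu\vartheta$.

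By the sign rule, deleting a type with vector $(\nu z_i,0)$ makes $D$ negative, and deleting either of the other two types makes it positive. So only one term survives in the sums of (11). It comes from the mirror of $\tau_*$, the only member of $S^*$ that consumes both items:

$$2D(S^*)=\nu\big(\vartheta-\phi_q([r])\big).$$

By Lemma 6(2), any mechanism oracle compares $\vartheta$ with $\phi_q([r])$, correctly whenever they differ by at least a tolerance of our choice. Bisection on $[0,1]$ keeps $\phi_q([r])$ within that tolerance of the current interval, so it approximates $\phi_q([r])$. This yields every $\mathcal N_h$, and hence $\mathcal N$, proving C(ii). ∎

## References

- [CMPY] X. Chen, G. Matikas, D. Paparas, M. Yannakakis. On the complexity of simple and optimal deterministic mechanisms for an additive buyer. SODA 2018.
- [DDT] C. Daskalakis, A. Deckelbaum, C. Tzamos. The complexity of optimal mechanism design. SODA 2014.
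- [FH] P. Faliszewski, L. Hemaspaandra. The complexity of power-index comparison. *Theoretical Computer Science* 410, 2009.
- [LLW] B. Liu, Z. Liu, Z. Wang. Optimal multi-item auctions with i.i.d. values. arXiv, October 2026.
- [S] A. Schrijver. *Theory of Linear and Integer Programming*. Wiley, 1986.
- [Y] A. C.-C. Yao. Dominant-strategy versus Bayesian multi-item auctions: maximum revenue determination and comparison. EC 2017.
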